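\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Pic{{\rm Pic}}

\begin{document}
\title[Cubic points on $X_0(N)$]{Cubic points on $X_0(N)$:\\ a short proof of Jeon's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jeon's classification of the curves $X_0(N)$ with infinitely many cubic points. Triple covers of elliptic curves of positive rank are ruled out by inspecting one fibre.
\end{abstract}

\maketitle \setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral curve over $\Q$. A point $P$ of $X$ is {\it cubic} if $[\Q(P):\Q]=3$. We say that $X$ is {\it trigonal over $\Q$} if it has a map of degree $3$ over $\Q$ to $\P^1$, and {\it trielliptic over $\Q$} if it has such a map to an elliptic curve.

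Abramovich and Harris \cite{A-H} related infinite sets of cubic points to maps of these two kinds. Kadets and Vogt \cite[Theorem 1.2]{K-V} obtained a classification over the ground field, with exceptions in genus $3$ and $4$, for curves that have only finitely many points of degree at most $2$.

Write $g_0(N)$ for the genus of the modular curve $X_0(N)$ and $J_0(N)$ for its Jacobian. Hasegawa and Shimura \cite{Ha-Sh} classified the trigonal curves $X_0(N)$. Starting from their work, Jeon \cite{J} proved the following theorem, of which we give a simpler proof.

\begin{Thm}\label{main}
The set of cubic points of $X_0(N)$ is infinite exactly when $N$ belongs to
$$\mathcal S=\{1,2,\dots,29\}\cup\{31,32,34,36,37,43,45,49,50,54,64,81\}.$$
\end{Thm}

It makes no difference if rational points are counted as cubic, since $g_0(N)\geq3$ for $N\notin\mathcal S$.

The main task is to exclude maps of degree $3$ from $X_0(N)$ to an elliptic curve $E$ of positive rank. Jeon reduces to $N<300$ by counting points over finite fields, and sieves these levels with tables of ranks and modular degrees. Sixteen levels survive; they need further point counts, genera of Atkin--Lehner quotients, or zeta functions. The hyperelliptic and bielliptic curves, listed by Ogg \cite{O} and Bars \cite{B}, are treated separately.

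More general tools have appeared since. Derickx and Orli\'c \cite{D-O} expressed the degrees of maps $X_0(N)\to E$ by a quadratic form, and Derickx, Jeon, Kwon and Orli\'c \cite{DJKO} used it to compute all $X_0(N)$ that are trielliptic over $\Q$. Jeon and Kwon \cite[Theorem 1.3]{J-K} excluded all odd degrees up to $1645$ when $E$ has positive rank. They bound denominators in the lattice ${\rm Hom}_\Q(J_0(N),E)$ and then appeal to tables of ranks, modular degrees and Manin constants.

We look instead at the fibre through the cusp $\infty$. Since $L(E,1)=0$, it contains the cusp $0$. If the Fricke involution acts on the pulled-back differential by $+1$, the map has even degree. This step is taken from Calegari and Emerton \cite[Theorem 2.1]{C-E}, who considered curves of conductor $N$ and odd analytic rank. We add two observations. If the sign is $-1$, the third point of the fibre is the CM point $i/\sqrt N$, which is then rational, so that $N\leq7$. Moreover, Castelnuovo's inequality and the rational cusps show that there is a sign even when the conductor is smaller than $N$.

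To pass from cubic points to maps, we use the dimension count of \cite{A-H,K-V}. We prove the case we need in a form that allows infinitely many quadratic points, so the lists of Ogg and Bars are not required.

The resulting proof has no search through levels, no reduction modulo primes and no modular degrees. Like \cite{J}, it rests on the theorems of Faltings and of Hasegawa and Shimura. Kolyvagin's theorem takes the place of the rank tables, except in genus at most $5$. All the data on individual levels that we use are in Theorem \ref{list}.

\section{Preliminaries}

Let $J$ be the Jacobian of $X$, and let $W_d\subseteq\Pic^d(X)$ be the closed set of effective classes of degree $d$. For a divisor or divisor class $D$, let $\ell(D)$ be the dimension of its Riemann--Roch space. We identify a cubic point with the sum of its three conjugates. Distinct cubic points are then disjoint divisors.

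\begin{Thm}[Faltings \cite{Fa}]\label{faltings}
The Zariski closure of any subset of $J(\Q)$ is a finite union of translates of abelian subvarieties. In particular, $X(\Q)$ is finite if $X$ has genus at least $2$.
\end{Thm}

\begin{Thm}[Castelnuovo's inequality {\cite[Theorem 3.11.3]{St}}]\label{castelnuovo}
If $\Q(X)$ is generated by two subfields, of indices $n_1,n_2$ and genera $g_1,g_2$, then $X$ has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.
\end{Thm}

Let $w$ denote the Fricke involution $\tau\mapsto-1/(N\tau)$ of $X_0(N)$. It is defined over $\Q$ and exchanges the rational cusps $0$ and $\infty$. If $N$ has at least two prime factors, the Atkin--Lehner orbit of $\infty$ contains at least four cusps, all rational. We also need four standard results.

\begin{Thm}\label{standard}
Let $f:X_0(N)\to E$ be a non-constant map over $\Q$ to an elliptic curve, with $f(\infty)=O$, and let $\omega\neq0$ be an invariant differential on $E$.
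\begin{enumerate}
\item[(a)] {\rm (Newform theory \cite{A-L,D-S}; see also \cite[\S3]{J-K}.)} The conductor $M$ of $E$ divides $N$, and $E$ is a quotient of $J_0(M)$ over $\Q$. If $h$ is the newform of level $M$ with $L(h,s)=L(E,s)$, then
$$f^*\omega=\sum_{d\mid N/M}c_d\,h(d\tau)\,d\tau\qquad(c_d\in\C).$$
If $M=N$, then $w^*f^*\omega=\pm f^*\omega$.
\item[(b)] {\rm (Kolyvagin \cite{Ko}; see \cite[Theorem 3.22]{Da}.)} If $E(\Q)$ is infinite, then $L(E,1)=0$.
\item[(c)] {\rm (Manin--Drinfeld \cite{Dr}.)} The map $f$ sends cusps to torsion points.
\item[(d)] {\rm (Complex multiplication and Landau's theorem \cite[Theorems 11.1 and 2.18]{Co}.)} The degree of $j(\sqrt{-N})$ over $\Q$ is the class number of $\Z[\sqrt{-N}]$, which is $1$ only for $N\in\{1,2,3,4,7\}$.
\end{enumerate}
\end{Thm}

Finally, we collect what we need about small levels. Part (a) comes from the genus formula.

\begin{Thm}\label{list}\
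\begin{enumerate}
\item[(a)] We have $g_0(N)\leq2$ exactly for $N\in\{1,\dots,29,31,32,36,37,49,50\}$, with equality for $N\in\{22,23,26,28,29,31,37,50\}$.
\item[(b)] {\rm (Ogg \cite{O2}.)} Suppose that $g_0(N)\geq2$ and $N=pM$, where $p\nmid M$ is prime and $g_0(M)=0$. Then $\infty$ is not a Weierstrass point of $X_0(N)$.
\item[(c)] {\rm (Hasegawa--Shimura \cite{Ha-Sh}.)} If $g_0(N)\geq3$, then $X_0(N)$ is trigonal over $\Q$ exactly for $N\in\{34,43,45,54,64,81\}$.
\item[(d)] {\rm (\cite[\S1]{Bo}, and \cite[Table 1]{C} for genus $1$.)} If $g_0(N)\leq5$ and $J_0(N)(\Q)$ is infinite, then $N$ is one of $37,43,53,61$, of genera $2,3,4,4$, or one of $57,65,67,73$, of genus $5$. For $N=53,61$, the quotient $X_0(N)/w$ is an elliptic curve, and both it and $J_0(N)$ have rank $1$.
\item[(e)] {\rm (\cite[Table 1]{C}.)} An elliptic curve over $\Q$ of positive rank and conductor $37$, $43$, $53$ or $61$ has trivial rational torsion.
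\end{enumerate}
\end{Thm}

\section{Trielliptic curves over $\Q$}

In this section we suppose that $f:X_0(N)\to E$ is a map of degree $3$ over $\Q$, where $E$ is an elliptic curve with $E(\Q)$ infinite, and we derive a contradiction. After a translation, $f(\infty)=O$. Let $\omega$, $M$, $h$ and $c_d$ be as in Theorem \ref{standard}.

\begin{Lem}\label{sign}
There is a sign $\varepsilon=\pm1$ such that $w^*f^*\omega=\varepsilon f^*\omega$.
\end{Lem}

\begin{proof}
Suppose not. Then $M<N$ by Theorem \ref{standard}(a). Also, $w$ does not preserve the subfield $f^*\Q(E)$. For otherwise $f\circ w=\alpha\circ f$, where $\alpha$ is an automorphism of the curve $E$ with $\alpha^2=1$, and $\alpha^*\omega=\pm\omega$. So $f^*\Q(E)$ and $w^*f^*\Q(E)$ are distinct subfields of prime index $3$. They generate the function field, and Theorem \ref{castelnuovo} gives $g_0(N)\leq10$.

Let $k\geq N/M\geq2$ be the degree of $X_0(N)\to X_0(M)$. By Riemann--Hurwitz,
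\begin{equation}\label{RH}
k\,(g_0(M)-1)\leq9.
\end{equation}
Hence $g_0(M)\leq5$, and $M$ is one of the eight levels in Theorem \ref{list}(d). These are odd, so $k=3$ if $N=2M$, and $k\geq3$ in all cases. Now \eqref{RH} gives $M\in\{37,43,53,61\}$ and $N/M\leq9$. Thus $N$ has at least two prime factors, and $X_0(N)$ has four distinct rational cusps. By Theorems \ref{standard}(c) and \ref{list}(e), they all lie in $f^{-1}(O)$. This is impossible for a map of degree $3$.
\end{proof}

\begin{Thm}\label{trielliptic}
No curve $X_0(N)$ has a map of degree $3$ over $\Q$ to an elliptic curve of positive rank.
\end{Thm}

\begin{proof}
With $f$ as above, write $E(\C)=\C/\Lambda$ so that $\omega=dz$. Then $f$ is induced by
$$F(\tau)=\int_{i\infty}^{\tau}f^*\omega.$$
Since $L(E,1)=2\pi\int_0^\infty h(iy)\,dy$, parts (a) and (b) of Theorem \ref{standard} give
$$F(0)=\frac{L(E,1)}{2\pi i}\sum_{d\mid N/M}\frac{c_d}{d}=0.$$
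By Lemma \ref{sign}, the function $F(-1/(N\tau))-\varepsilon F(\tau)$ is constant. Its limit at $i\infty$ is $F(0)=0$, so
\begin{equation}\label{fe}
F\bigl(-1/(N\tau)\bigr)=\varepsilon F(\tau).
\end{equation}

If $\varepsilon=1$, then $f$ factors through $X_0(N)/w$, and its degree is even. Hence $\varepsilon=-1$. Putting $\tau=i/\sqrt N$ in \eqref{fe}, we get $F(i/\sqrt N)=0$. Therefore
$$f^{-1}(O)=\{\infty,\ 0,\ i/\sqrt N\}.$$
This set is Galois stable and its two cusps are rational, so its third point is rational too. Thus $j(\sqrt{-N})=j(i/\sqrt N)\in\Q$, and $N\leq7$ by Theorem \ref{standard}(d). But then $X_0(N)$ has genus $0$ and cannot cover $E$.
\end{proof}

\section{Infinitely many cubic points}

We begin with the levels in $\mathcal S$.

\begin{Lem}\label{tri}
The curve $X_0(N)$ is trigonal over $\Q$ exactly when $N\in\mathcal S$. In that case it has infinitely many cubic points.
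\end{Lem}

\begin{proof}
By Theorem \ref{list}(a) and (c), the first assertion says that every $X_0(N)$ of genus at most $2$ is trigonal over $\Q$. In genus $0$ or $1$, Riemann--Roch gives $\ell(3\infty)>\ell(2\infty)$. In genus $2$ the same holds because $\infty$ is not a Weierstrass point: Theorem \ref{list}(b) applies to each of the eight levels, with $M\in\{1,2,4,25\}$. So there is a function over $\Q$ with pole divisor $3\infty$. The second assertion follows from Hilbert's irreducibility theorem.
\end{proof}

Part (a) of the next lemma is a well-known consequence of Faltings' theorem. For part (b) we follow the method of \cite{A-H}, using the incidence correspondence of \cite[\S2]{K-V}.

\begin{Lem}\label{family}
Let $X$ be a curve of genus $g$ over $\Q$ with a rational point. Suppose that $X$ has infinitely many cubic points and is not trigonal over $\Q$.
\begin{enumerate}
\item[(a)] There are a cubic point $D$ and a non-zero abelian subvariety $A\subseteq J$ over $\Q$ such that $A(\Q)$ is Zariski dense in $A$ and $[D]+A\subseteq W_3$.
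\item[(b)] If $g\geq5$, then $X$ has a map of degree $3$ over $\Q$ to an elliptic curve of positive rank.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Every cubic point $D$ has $\ell(D)=1$, because a non-constant function over $\Q$ with poles bounded by $D$ would have degree exactly $3$. So the cubic points give infinitely many rational points of $\Pic^3(X)\cong J$. Let $T\subseteq W_3$ be a positive-dimensional component of their Zariski closure. The classes of cubic points are dense in $T$, so $T$ is defined over $\Q$. By Theorem \ref{faltings}, it has the required form $[D]+A$.

(b) Let $U\subseteq T$ be the open set of classes $t$ such that $\ell(t)=1$ and the effective divisor $D_t$ in $t$ is reduced. It contains all the classes of cubic points in $T$. Put
$$I=\{(x,t)\in X\times U\mid x\in D_t\}.$$
The projection $I\to U$ is finite \'etale of degree $3$, and its fibre over the class of a cubic point is a single closed point. Hence $I$ is irreducible over $\Q$. The projection $I\to X$ has infinite image, so it is dominant. If it is birational, then $T\cong A$ is an elliptic curve of positive rank, and $X\dashrightarrow I\to T$ is the desired map. We assume that it is not birational and show that $g\leq4$.

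All but finitely many points of $X(\overline\Q)$ now lie on at least two of the divisors $D_t$. So we can choose a cubic point $D=x_1+x_2+x_3$ in this family that meets some $D_s\neq D$. The intersection consists of one or two points. The Galois group preserves the family, and one of its elements permutes $x_1,x_2,x_3$ cyclically. By conjugating $D_s$ we therefore find, for all $i\neq j$, a member $D_{ij}$ of the family that contains $x_i$ but not $x_j$.

Let $D'\neq D$ be another cubic point in the family. It is disjoint from $D$, and hence so is a general $D_t$. Put $T_n=n[D]+A$. If $B$ is a fixed sum of $n-1$ members of the family, then $c\mapsto c-[B]$ is an isomorphism $T_n\to T$. Consequently,
\begin{equation}\label{general}
\text{a general $c\in T_n$ contains a divisor $B+D_t$ with $D_t\cap D=\emptyset$.}
\end{equation}

Apply \eqref{general} with $n=2$, taking $B=D'$ and $B=D_{12}$. A general $c\in T_2$ then contains an effective divisor missing $x_1$, and one through $x_1$ missing $x_2$. Thus
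$$\ell(c)>\ell(c-x_1)>\ell(c-x_1-x_2)\geq\ell(c-D)\geq1.$$
By semicontinuity, $\ell(c)\geq3$ for every $c\in T_2$.

Next apply \eqref{general} with $n=3$, taking $B=2D'$, $B=D_{12}+D'$ and $B=D_{13}+D_{23}$. The last of these contains $x_1$ and $x_2$ but not $x_3$. For a general $c\in T_3$ we obtain
$$\ell(c)>\ell(c-x_1)>\ell(c-x_1-x_2)>\ell(c-D)\geq3.$$
So $c$ has degree $9$ and $\ell(c)\geq6$. By Clifford's theorem it is non-special. Hence $10-g=\ell(c)\geq6$, that is, $g\leq4$.
\end{proof}

Two curves of genus $4$ need one more argument.

\begin{Lem}\label{genus4}
The curves $X_0(53)$ and $X_0(61)$ have finitely many cubic points.
\end{Lem}

\begin{proof}
Let $X$ be one of them, and suppose that it has infinitely many cubic points. It is not trigonal over $\Q$, so we may take $D$ and $A$ as in Lemma \ref{family}(a). Let $\pi:X\to E=X/w$ be the quotient map. By Theorem \ref{list}(d), the group $\pi^*\Pic^0(E)(\Q)$ has finite index in $J(\Q)$. As $A(\Q)$ is dense in $A$, it follows that $A=\pi^*\Pic^0(E)$. Writing $Q_a=\pi^*(a)$, we have
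\begin{equation}\label{shift}
[D+Q_a-Q_u]\in W_3\qquad\text{for all }a,u\in E.
\end{equation}

Let $K$ be a canonical divisor. As $a$ varies, $[K-D-Q_a]$ traces a curve of genus $1$ in $\Pic^1(X)$, which meets $W_1\cong X$ in a finite set. Moreover, $E(\Q)$ is infinite and $X(\Q)$ is finite. So we can fix $a\in E(\Q)$ such that $\ell(K-D-Q_a)=0$ and $Q_a$ is a closed point of degree $2$. By Riemann--Roch, $|D+Q_a|$ is a pencil. It is given by a function $\varphi\in\Q(X)$ whose pole divisor is $Q_a$, $D$ or $D+Q_a$. Hence $\deg\varphi\in\{2,3,5\}$.

On the other hand, \eqref{shift} says that each $Q_u$ is contained in a member of this pencil. So $\varphi$ is constant on every $Q_u$ that avoids the base points, and $\varphi$ factors through $\pi$. As $E$ has no function of degree $1$, the degree of $\varphi$ is even and at least $4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
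Lemma \ref{tri} settles the case $N\in\mathcal S$. Suppose that $N\notin\mathcal S$ and that $X_0(N)$ has infinitely many cubic points. By Lemma \ref{tri} it is not trigonal over $\Q$, so Lemma \ref{family} applies. Part (b) and Theorem \ref{trielliptic} give $g_0(N)\leq4$, and part (a) shows that $J_0(N)(\Q)$ is infinite. Since $37,43\in\mathcal S$, Theorem \ref{list}(d) leaves only $N=53$ and $N=61$. Lemma \ref{genus4} excludes both.
\end{proof}

\end{document}
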